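\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title[Siegel modular forms for a non-split symplectic group]
{A short proof of Kitayama's theorem on Siegel modular forms for a non-split symplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kitayama's structure theorem for the ring of Siegel
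modular forms on the non-split group $\Gamma(1,6)$. A Taylor expansion reduces it
to the structure of the ring of modular forms for $SL(2;\bZ)$.
No dimension formula is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The aim of this paper is to simplify the proof of a theorem of Kitayama
\cite{Kit10a} (Theorem \ref{thm:main} below). We first state the theorem,
then discuss earlier work and outline our argument.

Let $B$ be the quaternion algebra over $\bQ$ of discriminant $6$, with conjugation
$x\mapsto\bar x$, reduced trace $\Tr$ and reduced norm $N$. Let $\fO$ be a maximal
order and $\fA$ its two-sided ideal with $\fA^2=6\fO$. For
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in M(2;B)$ put
$g^*=\left(\begin{smallmatrix}\bar d&\bar b\\ \bar c&\bar a\end{smallmatrix}\right)$.
The equation $g^*g=1$ defines a non-split $\bQ$-form of $Sp(2;\bR)$, and we
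consider its arithmetic subgroup
\[ \Gamma=\Gamma(1,6):=\{g\in\fR \mid g^*g=1\},\qquad
\fR:=\begin{pmatrix}\fO&\fA^{-1}\\ \fA&\fO\end{pmatrix}. \]
We write $M_k$ for the space of Siegel modular forms of weight $k$ on $\Gamma$,
and $E_k$ ($k=2,4,6,\dots$) for Hirai's Eisenstein series \cite{Hir99}.

\begin{theorem}[Kitayama]\label{thm:main}
Let $\chi_{5a}$, $\chi_{5b}$, $\chi_{15}$ be the cusp forms of weights $5$, $5$, $15$
in Propositions \ref{prop:five} and \ref{prop:minus} below, and put
$A:=\bC[E_2,E_4,\chi_{5a},E_6]$. Then
\[ \bigoplus_{k=0}^{\infty}M_k
=A\oplus\chi_{5b}A\oplus\chi_{15}A\oplus\chi_{5b}\chi_{15}A. \]
The four generators of $A$ are algebraically independent, and $\chi_{5b}^2$ and
$\chi_{15}^2$ belong to $A$. The Fourier coefficients of all six forms can be
computed explicitly.
\end{theorem}

In \cite{Kit10a} the forms of weight $5$ are defined, up to sign, as square roots
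of certain polynomials in Eisenstein series. We construct them in another way, and
check in the Appendix that they are the same forms.

Many structure theorems for split groups have followed that of Igusa \cite{Igu62}.
In the non-split case there are no one-dimensional cusps, hence no
Fourier--Jacobi expansions. Kitayama's proof, the only one known to us, starts from
his exact dimension formula \cite{Kit10b}. It treats the weights $k\le4$ separately,
finds the forms of weight $5$ by calculations in weight $10$, computes ranks in
spaces of dimensions $13$ and $28$, and uses the explicit polynomial expressing
$\chi_{15}^2$ together with its irreducibility. For other groups, Wang and Williams
\cite{WW20} have since obtained structure theorems by identifying a Jacobian with a
Borcherds product that vanishes on all mirrors of reflections.

We need none of these steps. Apart from elliptic modular forms of level one, we use
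only standard constructions of modular forms: Eisenstein series, the theta
lifting and a Jacobian determinant. The only numerical values of Eisenstein series
needed before the Appendix are the six coefficients in \eqref{eq:E}.

Several ideas are borrowed. Combining Taylor expansions with symmetries of Fourier
coefficients is in the spirit of Aoki's work on Siegel and Hilbert modular forms
\cite{Aok00}, \cite{Aok06}. Successive elimination of leading terms is familiar from
the invariant theory of reflection groups (cf.\ Looijenga \cite{Loo80}). Oda's lifting
\cite{Oda77} was used for examples on non-split groups by Hirai \cite{Hir99}.
The auxiliary forms $\varphi_4,\varphi_6$, the definition of $\chi_{15}$ and the
identity \eqref{eq:delta} are Kitayama's, but we assume no result of
\cite{Kit10a} or \cite{Kit10b}.

The proof has three steps. In subsection \ref{subsec:coord} we choose coordinates
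$(\tau,z)=(\tau,z_1,z_2)$ in which every modular form is a power series in
$q=\be[\tau]$ whose coefficients are Laurent polynomials in $\zeta_j=\be[z_j]$.
Here $\be[x]=e^{2\pi ix}$. We put
\[ X_j:=\zeta_j+\zeta_j^{-1},\qquad Y_j:=\zeta_j-\zeta_j^{-1}\qquad(j=1,2). \]
The space $M_k$ is the direct sum of the two subspaces
\[ M_k^{\pm}:=\{F\in M_k \mid F(\tau,-z)=\pm(-1)^kF(\tau,z)\}, \]
and we put $M^\pm:=\bigoplus_kM_k^\pm$. In section \ref{sec:five} we lift the theta
series of two lattices of rank $7$ and obtain the following.

\begin{proposition}\label{prop:five}
There are cusp forms $\chi_{5a},\chi_{5b}\in M_5^+$ with
\[ \chi_{5a}=Y_1q+O(q^2),\qquad \chi_{5b}=Y_2q+O(q^2). \]
\end{proposition}

\noindent
The main step is in section \ref{sec:plus}. We write an arbitrary element of $M^+$
as a formal power series in four cusp forms, and then use its Taylor expansion along
$z=0$ to obtain a polynomial expression.

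\begin{proposition}\label{prop:plus}
The forms $E_2,E_4,\chi_{5a},E_6$ are algebraically independent, and
$M^+=A\oplus\chi_{5b}A$. Moreover $\chi_{5b}^2-\chi_{5a}^2$ is a non-zero polynomial
in $E_2,E_4,E_6$.
\end{proposition}

\noindent
In section \ref{sec:minus} we apply the same argument to $M^-$. The bracket below is
the Jacobian determinant of subsection \ref{subsec:bracket}.

\begin{proposition}\label{prop:minus}
The quotient $\chi_{15}:=\{E_2,E_4,\chi_{5a},E_6\}_*/\chi_{5b}$ is a non-zero cusp
form of weight $15$, and $M^-=\chi_{15}M^+$.
\end{proposition}

\noindent
Theorem \ref{thm:main} is deduced from these propositions in section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Siegel modular forms}\label{subsec:coord}

Maximal orders of $B$ are conjugate, so we may take
\begin{gather*}
B=\bQ+\bQ\alpha+\bQ\beta+\bQ\kappa,\qquad
\alpha^2=2,\quad\beta^2=3,\quad\kappa=\alpha\beta=-\beta\alpha,\\
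\fO=\bZ+\bZ\alpha+\bZ\frac{1+\alpha+\beta}{2}+\bZ\frac{\alpha+\kappa}{2},
\qquad \fA=\kappa\fO=\fO\kappa.
\end{gather*}
(The order $\fO$ contains $\bZ[\alpha,\beta]$ with index $4$, so its reduced
discriminant is $24/4=6$.) Let $B^0$ be the space of elements of trace zero.

Identify $B\otimes\bR$ with $M(2;\bR)$ and put
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Conjugation by
$\diag(1_2,J)$ embeds $\Gamma$ in $Sp(2;\bR)$. Instead of a point $Z$ of the Siegel
upper half space $\fH_2$ we use
\[ W:=ZJ=\tau\kappa^{-1}+z_1\alpha^{-1}+z_2\beta^{-1}\in B^0\otimes\bC. \]
Then $6N(W)=\tau^2-3z_1^2-2z_2^2$. After replacing $\alpha$ by $-\alpha$ if
necessary, $\fH_2$ is the domain
$\mathrm{Im}\,\tau>(3(\mathrm{Im}\,z_1)^2+2(\mathrm{Im}\,z_2)^2)^{1/2}$, and $M_k$
consists of the holomorphic functions $F$ on it with
\[ F(g\langle W\rangle)=N(cW+d)^kF(W),\qquad
g\langle W\rangle:=(aW+b)(cW+d)^{-1}, \]
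for all $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$.

Let $\pi\in\fO$ have norm dividing $6$, and put $\epsilon=\sgn N(\pi)$. Since $\pi$
normalizes $\fO$ and $\fA$, the matrix $\diag(\pi,\epsilon\pi)$ normalizes $\Gamma$.
It acts on the domain by $t_\pi(W):=\epsilon\pi W\pi^{-1}$, so
$F\mapsto F\circ t_\pi$ preserves $M_k$. If $\pi$ is a unit, the matrix lies in
$\Gamma$ and $F\circ t_\pi=N(\pi)^kF$. We have
\[ t_\kappa(\tau,z)=(\tau,-z),\qquad t_\beta(\tau,z_1,z_2)=(\tau,z_1,-z_2). \]
The first of these maps gives $M_k=M_k^+\oplus M_k^-$, and the second preserves both
summands.

\subsection{Fourier expansion}\label{subsec:Fourier}

The ideal $\fA^{-1}$ is dual to $\fO$ under $\Tr(xy)$. Hence the lattice
$\fA^{-1}\cap B^0$ of translations in $\Gamma$ has the dual
\[ \Lambda:=\{\tfrac12(x-\bar x)\mid x\in\fO\}
=\{[n,r,s]\mid n,r,s\in\bZ,\ n+r+s\text{ even}\}, \]
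where $[n,r,s]:=\frac12(n\kappa+r\alpha+s\beta)$. For $\eta=[n,r,s]$ we have
\[ \be[\Tr(\eta W)]=q^n\zeta_1^r\zeta_2^s,\qquad
m_\eta:=4N(\eta)=6n^2-2r^2-3s^2. \]
By the Koecher principle, $F\in M_k$ has an expansion
$\sum C_F(\eta)q^n\zeta_1^r\zeta_2^s$ over the $\eta\in\Lambda$ with $n\ge0$ and
$m_\eta\ge0$. It is a cusp form exactly when $C_F(0)=0$ (see \cite{Hir99}).
The only index with $n=0$ is $0$. The indices with $n=1$ are $[1,\pm1,0]$, with
$m_\eta=4$, and $[1,0,\pm1]$, with $m_\eta=3$.

\subsection{Eisenstein series}\label{subsec:Eis}

We use the following part of Hirai's explicit formula.

\begin{proposition}[{\cite[Theorem 3.10]{Hir99}}]\label{prop:Hirai}
For even $k\ge2$ the form $E_k\in M_k$ has constant term $1$. Its coefficient at
$\eta\neq0$ depends only on $m_\eta$ and on the largest integer dividing $\eta$ in
$\Lambda$. If $-m_\eta$ is a fundamental discriminant with Kronecker character
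$\psi$, then in terms of Bernoulli numbers
\[ C_{E_k}(\eta)=\frac{-4k\,B_{k-1,\psi}}{B_kB_{2k-2}(2^{k-1}-1)(3^{k-1}-1)}. \]
\end{proposition}

In particular $E_k$ is fixed by $t_\kappa$ and $t_\beta$. For $k=2,4,6$ the number
$B_{k-1,\psi}$ equals $-\frac12,\frac32,-\frac{25}2$ if $m_\eta=4$, and
$-\frac13,\frac23,-\frac{10}3$ if $m_\eta=3$.\footnote{These values fix our sign
convention. The formula is quoted in \cite{Kit10a} without the minus sign, but the
tables there agree with \eqref{eq:E}.} Thus, modulo $q^2$,
\begin{equation}\label{eq:E}
\begin{gathered}
E_2\equiv1+(72X_1+48X_2)q,\qquad E_4\equiv1+\tfrac1{13}(2160X_1+960X_2)q,\\
E_6\equiv1+\tfrac1{341}(7560X_1+2016X_2)q.
\end{gathered}
\end{equation}
As generators of $\bC[E_2,E_4,E_6]$ we may take $E_2$ and
\begin{equation}\label{eq:phi}
\begin{aligned}
\varphi_4&:=\tfrac{13}{288}(E_2^2-E_4)=(X_2-X_1)q+O(q^2),\\
\varphi_6&:=\tfrac{341}{113184}(E_2^3-E_6)-\tfrac{109}{262}E_2\varphi_4=X_1q+O(q^2).
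\end{aligned}
\end{equation}

\subsection{Theta lifting}\label{subsec:lift}

Let $(K,Q)$ be an even lattice with bilinear form $(\ ,\ )$ and dual $K'$. A modular
form \emph{of type} $K'/K$ is a vector-valued elliptic modular form
$\sum c(\gamma,l)q^l\mathfrak e_\gamma$ ($\gamma\in K'/K$, $l\in Q(\gamma)+\bZ$) for
the Weil representation \cite[\S4]{Bor98}. This notion depends only on the finite
quadratic module $(K'/K,\,Q\bmod\bZ)$. For example, if $K\subset\bR^7$ is an even
lattice of rank $7$ for $Q(u)=\frac12|u|^2$, then
\begin{equation}\label{eq:theta}
\theta_K:=\sum_{u=(u_1,\dots,u_7)\in K'}u_7\,q^{Q(u)}\mathfrak e_{u+K}
\end{equation}
is a cusp form of weight $9/2$ and type $K'/K$ \cite[Theorem 4.1]{Bor98}.
We use the lifting of Oda and Rallis--Schiffmann in Borcherds' formulation.

\begin{proposition}[{\cite[Theorem 14.3]{Bor98}}]\label{prop:lift}
Let $K$ be an even lattice of signature $(1,2)$, and $\Omega$ a component of
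$\{Q>0\}\subset K\otimes\bR$. Let $L=K\oplus\bZ e\oplus\bZ f$ with
$Q(y+be+cf)=Q(y)+bc$. If $\sum c(\gamma,l)q^l\mathfrak e_\gamma$ is a cusp form of
weight $k-\frac12$ and type $K'/K$, with $k\ge2$, then
\[ \Phi\bigl(t(w+f-Q(w)e)\bigr):=t^{-k}\sum_{\eta\in K'\cap\Omega}\ \sum_{j\ge1}
j^{k-1}c(\eta,Q(\eta))\,\be[j(\eta,w)] \]
is holomorphic for $t\in\bC^\times$ and $w\in K\otimes\bR+i\Omega$. It is invariant
under every isometry of $L$ which preserves its domain and acts trivially on $L'/L$.
\end{proposition}

\subsection{Rankin--Cohen type differential operators}\label{subsec:bracket}

For $f_j\in M_{k_j}$ ($1\le j\le4$), let $\{f_1,f_2,f_3,f_4\}_*$ be the determinant
whose $j$-th column consists of $k_jf_j$ and the derivatives of $f_j$ with respect to
the entries $Z_{11},Z_{12},Z_{22}$ of $Z$. It is a modular form of weight
$k_1+k_2+k_3+k_4+3$ (Aoki and Ibukiyama \cite{AI05}). It is alternating, and is a
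derivation in each argument. Differentiating with respect to $\tau,z_1,z_2$ instead
multiplies it by a non-zero constant.

\section{Proof of Proposition \ref{prop:five}}\label{sec:five}

In this section we construct the forms of weight $5$. Put
$K:=\fA\cap B^0=6(\fA^{-1}\cap B^0)$ and $Q:=N/6$, so that $(x,y)=-\Tr(xy)/6$.
Then $K$ is even of signature $(1,2)$, its dual is $\Lambda$, and
$Q(\eta)=m_\eta/24$. Let $\Omega$ be the component containing $\kappa$.
We first check that the lifting produces forms on $\Gamma$.

\begin{lemma}\label{lem:lift}
If $\theta=\sum c(\gamma,l)q^l\mathfrak e_\gamma$ is a cusp form of weight $9/2$ and
type $\Lambda/K$, then
\begin{equation}\label{eq:lift}
F_\theta(W):=\sum_{\eta\in\Lambda\cap\Omega}\ \sum_{j\ge1}
j^4c(\eta,m_\eta/24)\,\be[j\Tr(\eta W)]
\end{equation}
belongs to $M_5$.
\end{lemma}

\begin{proof}
The group $\Gamma$ acts by conjugation on the space of trace-free matrices with
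$v^*=v$,
\[ V=\left\{v=\begin{pmatrix}y&b\\c&-y\end{pmatrix}\ \middle|\
y\in B^0,\ b,c\in\bQ\right\}, \]
and preserves the quadratic form $Q(v):=-v^2/6=(N(y)-bc)/6$. We identify $y\in B^0$
with $\diag(y,-y)$. For $h=\diag(1,\kappa)$ we have $\fR=hM(2;\fO)h^{-1}$, and
$\fP:=hM(2;\fA)h^{-1}$ is a two-sided ideal of $\fR$. Hence $\Gamma$ preserves
\[ L:=V\cap\fP=K\oplus\bZ e\oplus\bZ f,\qquad
e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
f=\begin{pmatrix}0&0\\-6&0\end{pmatrix}. \]

Let $x\in\fO$ and $\eta=\frac12(x-\bar x)=[n,r,s]$. Then
$\kappa x\kappa^{-1}-\bar x=n\kappa\in\fA$. So an automorphism and an
anti-automorphism of $\fO/\fA$ coincide, and this ring is commutative. It follows that
$\diag(x,\bar x)\equiv h\diag(x,x)h^{-1}$ is central in $\fR/\fP$. Since $\eta\in V$
differs from $\diag(x,\bar x)$ by a rational scalar, we get
$g\eta g^{-1}-\eta\in V\cap\fP=L$ for $g\in\Gamma$. Thus $\Gamma$ acts trivially on
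$L'/L=\Lambda/K$.

Finally, put
\[ v(W):=-6\begin{pmatrix}W\\1\end{pmatrix}
\begin{pmatrix}1&\overline W\end{pmatrix}=w+f-Q(w)e,\qquad w=-6W. \]
Matrix multiplication gives $g\,v(W)g^*=N(cW+d)\,v(g\langle W\rangle)$, and we have
$(\eta,w)=\Tr(\eta W)$. So $F_\theta(W)=\Phi(v(W))$, and the lemma follows from
Proposition \ref{prop:lift}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:five}]
Let $\mathsf E_6$ denote the root lattice, and consider the even lattices in $\bR^7$
\[ K_a:=\{(x_1,\dots,x_6,\sqrt3\,x_7)\mid x_j\in\bZ,\ \textstyle\sum x_j\text{ even}\},
\qquad K_b:=\mathsf E_6\oplus2\bZ. \]
Each of $K$, $K_a$, $K_b$ has determinant $12$ and has a dual vector with
$Q\equiv\frac{19}{24}$ mod $\bZ$. These vectors are $[0,1,1]$,
$(\frac12,\dots,\frac12,\frac1{2\sqrt3})$ and $(u,\frac12)$ respectively, where
$u\in\mathsf E_6'$ has the minimal value $Q(u)=\frac23$. The order of such a class is
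divisible by $12$. Hence all three finite quadratic modules are isomorphic to
$(\bZ/12\bZ,\,19t^2/24)$, and Lemma \ref{lem:lift} applies to
$\theta=\theta_{K_a}$ and $\theta=\theta_{K_b}$.

By \eqref{eq:theta} we have $c(-\gamma,l)=-c(\gamma,l)$. The classes of $[n,r,s]$ and
$[n,-r,-s]$ are opposite, because their sum $n\kappa$ lies in $K$. So $F_\theta$ is
odd in $z$, that is, $F_\theta\in M_5^+$, and
\[ F_\theta=\bigl(c([1,1,0],\tfrac16)\,Y_1+c([1,0,1],\tfrac18)\,Y_2\bigr)q+O(q^2). \]
In $\bZ/12\bZ$ the value $\frac16$ is taken only at $t=\pm2$, and $\frac18$ only at
$t=\pm3$. The only vectors with $0<Q\le\frac16$ are $\pm(0,\dots,0,1/\sqrt3)$ in
$K_a'$, with $Q=\frac16$, and $\pm(0,\dots,0,\frac12)$ in $K_b'$, with $Q=\frac18$.
Therefore the coefficient of $q$ is a non-zero multiple of $Y_1$ for $K_a$, and of
$Y_2$ for $K_b$. Rescaling gives $\chi_{5a}$ and $\chi_{5b}$.
\end{proof}

\section{Proof of Proposition \ref{prop:plus}}\label{sec:plus}

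In this section we determine $M^+$. We need one lemma on the lowest term of a modular
form in $q$, and one on its lowest term in $z$. For $n\in\bZ$ let $P_n$ be the span of
the monomials $\zeta_1^r\zeta_2^s$ with $|r|+|s|\le n$ and $r+s\equiv n$ mod $2$.
For $n\ge0$ it has dimension $(n+1)^2$, and it is spanned by the products of $n$
factors taken from $X_1,X_2,Y_1,Y_2$.

\begin{lemma}\label{lem:q}
Let $F\in M^\pm$, not necessarily of a single weight, and suppose that
$F=F_nq^n+O(q^{n+1})$. Then $F_n\in P_n$ if $F\in M^+$, and $F_n\in P_{n-2}$ if
$F\in M^-$.
\end{lemma}

\begin{proof}
Let $\eta=[n,r,s]$, and choose signs with $\epsilon_1r=|r|$ and $\epsilon_2s=|s|$.
The element $\rho=[1,3\epsilon_1,2\epsilon_2]$ lies in $\fO$ and has norm $-6$, so
$\rho=u\kappa$ with a unit $u$ of norm $-1$. In weight $k$ we get
$F\circ t_\rho=(-1)^kF\circ t_\kappa=\pm F$. Hence $C_F(\eta)=\pm C_F(t_\rho\eta)$ for
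every $F\in M^\pm$. Now $t_\rho$ is the reflection in $\rho^\perp$:
\[ t_\rho\eta=\eta+\tfrac12(n-|r|-|s|)\rho. \]
If $|r|+|s|>n$, the first entry of $t_\rho\eta$ is less than $n$, so $C_F(\eta)=0$.
If $|r|+|s|=n$, then $t_\rho\eta=\eta$, so $C_F(\eta)=0$ when $F\in M^-$.
\end{proof}

Let $F^{(d)}$ be the homogeneous part of degree $d$ of the Taylor series of $F$ in
$z$. We call the least $d$ with $F^{(d)}\ne0$ the \emph{$z$-order} of $F$.

\begin{lemma}\label{lem:z}
If $F\in M_k$ has $z$-order at least $d$, then the coefficients of the polynomial
$F^{(d)}$ are modular forms of weight $2k+2d$ for $SL(2;\bZ)$.
\end{lemma}

\begin{proof}
The element
$\left(\begin{smallmatrix}0&-\kappa^{-1}\\ \kappa&0\end{smallmatrix}\right)$ of
$\Gamma$ gives
\[ F(-\tau/D,\,z/D)=D^kF(\tau,z),\qquad D=\tau^2-3z_1^2-2z_2^2. \]
The terms of degree $d$ yield $F^{(d)}(-1/\tau,z)=\tau^{2k+2d}F^{(d)}(\tau,z)$.
Also the coefficients of $F^{(d)}$ are power series in $q$.
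\end{proof}

Let $G_4,G_6$ be the elliptic Eisenstein series with constant term $1$, and let
$\Delta=q-24q^2+\cdots$ be the cusp form of weight $12$. Elliptic modular forms of
weight $\equiv0$ mod $4$ lie in $\bC[G_4,\Delta]$, and those of weight $\equiv2$ mod
$4$ lie in $G_6\bC[G_4,\Delta]$.

By Lemma \ref{lem:z}, $\varphi_4(\tau,0)$ is a cusp form of weight $8$, hence zero.
Also $\varphi_4$ is even in $z$, and $\chi_{5a},\chi_{5b}$ are odd. So Lemma
\ref{lem:z} determines the second row of the following table from the first. Only the
elliptic weights $4$ and $12$ occur.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c||c|c|c|c|c}
 &E_2&\varphi_6&\varphi_4&\chi_{5a}&\chi_{5b}\\ \hline
\text{lowest term in }q&1&X_1q&(X_2-X_1)q&Y_1q&Y_2q\\ \hline
\text{lowest term in }z&G_4&2\Delta&4\pi^2(z_1^2-z_2^2)\Delta&4\pi iz_1\Delta&4\pi iz_2\Delta
\end{array}
\]
For $\nu=(\nu_1,\nu_2,\nu_3)$ with $\nu_1,\nu_2\ge0$ and $\nu_3\in\{0,1\}$, put
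\[ \mu_\nu:=\varphi_4^{\nu_1}\chi_{5a}^{\nu_2}\chi_{5b}^{\nu_3},\qquad
n_\nu:=\nu_1+\nu_2+\nu_3,\qquad d_\nu:=2\nu_1+\nu_2+\nu_3. \]
The form $\mu_\nu$ has weight $k_\nu=6n_\nu-d_\nu$, order $n_\nu$ in $q$, and
$z$-order $d_\nu$. The table shows two more facts.

\begin{enumerate}
\item[(a)] \emph{The coefficients of $q^n$ in the forms $\varphi_6^j\mu_\nu$ with
$j+n_\nu=n$ are a basis of $P_n$.} They span $P_n$ because
$Y_2^2=Y_1^2+X_2^2-X_1^2$, and their number is
$\binom{n+2}2+\binom{n+1}2=(n+1)^2$.
\item[(b)] \emph{The lowest term of $\mu_\nu$ in $z$ is $\Delta^{n_\nu}p_\nu(z)$, and
the polynomials $p_\nu$ with $d_\nu=d$ are linearly independent.} Indeed their degrees
$2\nu_1+\nu_3$ in $z_2$ are distinct.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:plus}]
Let $0\ne F\in M_k^+$. By Lemma \ref{lem:q} and (a), we can remove the lowest term of
$F$ in $q$ by subtracting a linear combination of the $\varphi_6^j\mu_\nu$, without
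regard to their weights. The difference lies in $M^+$, so we can repeat this
indefinitely. We obtain an identity of formal power series in $q$,
\begin{equation}\label{eq:formal}
F=\sum_\nu h_\nu(\varphi_6)\,\mu_\nu,\qquad h_\nu\in\bC[[T]].
\end{equation}
Only finitely many monomials contribute to each power of $q$, so we may expand both
sides in $z$. Let $d$ be the least $d_\nu$ with $h_\nu\neq0$. By (b), $F$ has
$z$-order exactly $d$, and
\[ F^{(d)}=\sum_{d_\nu=d}h_\nu(2\Delta)\,\Delta^{n_\nu}p_\nu(z). \]
By Lemma \ref{lem:z} and (b), each $h_\nu(2\Delta)\Delta^{n_\nu}$ in this sum is an
elliptic modular form of weight $2k+2d$. Now $\Delta$ has no zeros in the upper half
plane, and $h_\nu(2\Delta)$ is a power series in $q$. Hence $h_\nu(2\Delta)$ is itself
a modular form, of weight $2k+2d-12n_\nu=2(k-k_\nu)$. At least one of these forms is
non-zero, so
\begin{equation}\label{eq:bound}
d\le k_\nu\le k\quad\text{for some }\nu.
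\end{equation}
Since $F\in M_k^+$, we have $k\equiv d\equiv k_\nu$ mod $2$. So $h_\nu(2\Delta)$ lies
in $\bC[G_4,\Delta]$, and it equals $H_\nu(\tau,0)$ for some
$H_\nu\in\bC[E_2,\varphi_6]$ of weight $k-k_\nu$. Then
\[ F-\sum_{d_\nu=d}H_\nu\mu_\nu\in M_k^+ \]
is zero or has $z$-order greater than $d$. By \eqref{eq:bound}, we reach zero after
finitely many such subtractions. Thus the monomials $E_2^l\varphi_6^j\mu_\nu$ of
weight $k$ span $M_k^+$.

In these monomials $l$ is determined by $(j,\nu)$. So (a) shows that a non-trivial
linear combination of them is non-zero, and that its order in $q$ is the least
$j+n_\nu$ that occurs. This proves the algebraic independence and
$M^+=A\oplus\chi_{5b}A$. It also shows that a non-zero element of $M_k^+$ has order at
most $k/4$ in $q$. Hence
\begin{equation}\label{eq:relation}
\chi_{5b}^2-\chi_{5a}^2=\varphi_4(E_2\varphi_4+2\varphi_6),
\end{equation}
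because both sides lie in $M_{10}^+$ and equal $(X_2^2-X_1^2)q^2+O(q^3)$.
\end{proof}

\section{Proof of Proposition \ref{prop:minus}}\label{sec:minus}

In this section we determine $M^-$. Put
$\delta_a:=\{E_2,E_4,\chi_{5a},E_6\}_*$ and $\delta_b:=\{E_2,E_4,\chi_{5b},E_6\}_*$.
If we write these determinants in the coordinates $(\tau,z)$, then $z\mapsto-z$
changes the signs of one column and two rows. So $\delta_a,\delta_b\in M_{20}^-$.
Applying the derivation $\{E_2,E_4,\,\cdot\,,E_6\}_*$ to \eqref{eq:relation} gives
\begin{equation}\label{eq:delta}
\chi_{5a}\delta_a=\chi_{5b}\delta_b.
\end{equation}
Hence $\chi_{5a}^2\delta_a^2=\chi_{5b}^2\delta_b^2$ in the free $A$-module $M^+$.
By \eqref{eq:relation}, $\chi_{5a}^2$ and $\chi_{5b}^2$ are coprime in the polynomial
ring $A$, so $\delta_a^2\in\chi_{5b}^2M^+$. Thus the meromorphic function
$\chi_{15}=\delta_a/\chi_{5b}$ has a holomorphic square. It is therefore holomorphic,
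and $\chi_{15}\in M_{15}^-$.

Up to a non-zero constant, $\delta_a$ equals
$\{E_2,\varphi_6,\varphi_4,\chi_{5a}\}_*$. Expanding along the first column, we see
that this is $O(q^3)$, and that its coefficient of $q^3$ is a non-zero multiple of
\[ \begin{vmatrix}X_1&X_2-X_1&Y_1\\ Y_1&-Y_1&X_1\\ 0&Y_2&0\end{vmatrix}
=-Y_2(X_1^2-Y_1^2)=-4Y_2. \]
So $\chi_{15}=cq^2+O(q^3)$ with a constant $c\ne0$. In particular $\chi_{15}$ is a
cusp form. By Lemma \ref{lem:z} its restriction to $z=0$ has weight $30$, so
$\chi_{15}(\tau,0)=c\,G_6\Delta^2$.

Now let $0\ne F\in M_k^-$. We argue as in section \ref{sec:plus}. By the second case
of Lemma \ref{lem:q} and (a), there is a formal identity
$F=\chi_{15}\sum_\nu h_\nu(\varphi_6)\mu_\nu$. If $d$ is the least $d_\nu$ with
$h_\nu\ne0$, then $F$ has $z$-order $d$, and
\[ F^{(d)}=c\sum_{d_\nu=d}G_6\,h_\nu(2\Delta)\,\Delta^{n_\nu+2}p_\nu(z). \]
Hence each $G_6h_\nu(2\Delta)$ in this sum is a modular form of weight
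$2(k-k_\nu)-24$, and in particular $d\le k$. This time $k-k_\nu\equiv k-d$ is odd,
so the weight is $\equiv2$ mod $4$. Therefore $h_\nu(2\Delta)=H_\nu(\tau,0)$ for some
$H_\nu\in\bC[E_2,\varphi_6]$ of weight $k-k_\nu-15$. Subtracting
$\chi_{15}\sum_{d_\nu=d}H_\nu\mu_\nu$ from $F$ raises the $z$-order, and after
finitely many steps we reach zero. So $M^-=\chi_{15}M^+$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By Propositions \ref{prop:plus} and \ref{prop:minus},
\[ \bigoplus_{k=0}^\infty M_k=M^+\oplus\chi_{15}M^+
=A\oplus\chi_{5b}A\oplus\chi_{15}A\oplus\chi_{5b}\chi_{15}A, \]
the generators of $A$ are algebraically independent, and $\chi_{5b}^2\in A$.

The involution $t_\beta$ preserves $M_5^+=\bC\chi_{5a}\oplus\bC\chi_{5b}$. The
coefficients of $q$ show that it fixes $\chi_{5a}$ and changes the sign of
$\chi_{5b}$. It also fixes the $E_k$, so $A$ is its ring of invariants in $M^+$.
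It acts by a sign on $M_{15}^-=\bC\chi_{15}$. Hence $\chi_{15}^2\in A$.

The Fourier coefficients of $E_2,E_4,E_6$ are given by Hirai's formula, and those of
$\chi_{5a},\chi_{5b}$ by \eqref{eq:theta} and \eqref{eq:lift}. Those of $\chi_{15}$
follow by a division of power series in $q$. This proves Theorem \ref{thm:main}. \qed

\medskip
The dimensions, which are an input in \cite{Kit10a}, now come out as a consequence:
\[ \sum_{k=0}^\infty(\dim M_k)\,t^k
=\frac{(1+t^5)(1+t^{15})}{(1-t^2)(1-t^4)(1-t^5)(1-t^6)}. \]

\section{Appendix}\label{sec:appendix}

We list some Fourier coefficients and compare our generators with Kitayama's. Nothing
here is used in the preceding proofs. Besides Proposition \ref{prop:Hirai}, we use one
more case of Hirai's formula:
$C_{E_k}(2\eta)=(1-\psi(2)2^{k-2}+2^{2k-3})\,C_{E_k}(\eta)$ for $m_\eta=3,4$.
Put $\lambda:=31513745731=73\cdot9841\cdot43867$.
\[
\renewcommand{\arraystretch}{1.15}
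\begin{array}{|c|c||c|c|c|c|c|r|}\hline
m_\eta&\eta&E_2&\varphi_4&\varphi_6&\chi_{5a}&\chi_{5b}&\lambda E_{10}\\ \hline\hline
0&[0,0,0]&1&0&0&0&0&31513745731\\ \hline
3&[1,0,1]&48&1&0&0&1&16231776\\ \hline
4&[1,1,0]&72&-1&1&1&0&187573320\\ \hline
12&[2,0,2]&192&-2&-6&0&16&2131702910304\\ \hline
16&[2,2,0]&216&6&42&6&0&24585797772360\\ \hline
19&[2,1,1]&144&-5&-16&-16&-27&105735144921120\\ \hline
\end{array}
\]
The last column comes from the values
$B_{9,\psi}=-\frac{1618}{3},\,-\frac{12465}{2},\,-\frac{66751985430}{19}$ for
$m_\eta=3,4,19$.

The form $E_{10}$ is fixed by $t_\kappa$ and $t_\beta$, so it lies in $A$ by section
\ref{sec:main}. Hence $E_{10}-E_2^5$ is a linear combination of the five other
monomials of weight $10$ in $E_2,\varphi_4,\chi_{5a},\varphi_6$. At the indices of the
table, forms multiply like polynomials in $q\zeta_1,q\zeta_2$ truncated after degree
two. Taken in the order $m_\eta=3,4,12,19,16$, the five linear equations are
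triangular, and they give
\begin{align*}
\lambda(E_{10}-E_2^5)={}&-7563282743664\,E_2^3\varphi_4
-18908043633504\,E_2^2\varphi_6\\
&+206339693165568\,E_2\varphi_4^2+336877963905024\,\varphi_4\varphi_6\\
&+416023384089600\,\chi_{5a}^2.
\end{align*}
Together with \eqref{eq:phi} and \eqref{eq:relation}, this expresses $\chi_{5a}^2$ and
$\chi_{5b}^2$ as polynomials in $E_2,E_4,E_6,E_{10}$. These are the relations by which
the two forms are defined in \cite[Proposition 1.3 and \S4]{Kit10a}. So our
$\chi_{5a}$ and $\chi_{5b}$, and therefore $\chi_{15}$, agree with Kitayama's up to the
signs left free there.

\end{document}
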